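\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bpf}{\noindent{\it Proof.~~}}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\nat}{\natural}
\newcommand{\tri}{\triangleright}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
\newcommand{\hb}{\mathsf b}

\begin{document}

\noindent{\LARGE\bf Classifying algebras for Hopf-cyclic\\[2mm] cohomology with coefficients}
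\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize{\bf Abstract.}
We study how much of Hopf-cyclic cohomology is seen by its pairing with the cyclic cohomology of algebras. Over any field, and for any module coalgebra and stable anti-Yetter-Drinfeld coefficients, we construct a module algebra and a trace whose characteristic map is injective in all degrees. If the ground field is algebraic over $\Q$, we prove more. There is a classifying algebra, whose cyclic cohomology is the bidual of the given Hopf-cyclic cohomology, and every additive natural operation from the Hopf-cyclic cohomology of module algebras to the cyclic cohomology of their convolution algebras is a cup product. We show that these two statements fail over every other field.}
\medskip

\noindent{\bf Alg\`ebres classifiantes pour la cohomologie Hopf-cyclique \`a coefficients}
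\smallskip

\noindent{\footnotesize{\bf R\'esum\'e.}
Sur tout corps, l'application caract\'eristique est injective pour une alg\`ebre et une trace convenables. Sur un corps alg\'ebrique sur $\Q$, nous construisons des alg\`ebres classifiantes et nous d\'eterminons les op\'erations naturelles additives. Cette hypoth\`ese sur le corps est n\'ecessaire.}
\bigskip

\noindent{\bf Version fran\c{c}aise abr\'eg\'ee.}

Fixons une alg\`ebre de Hopf $H$ sur un corps $k$, un module anti-Yetter-Drinfeld stable $M$ et une $H$-module cog\`ebre $C$. Une seule trace, sur une alg\`ebre bien choisie, d\'etecte toutes les classes de $HC^*_H(C,M)$ (th\'eor\`eme~\ref{inj}). Si $k$ est alg\'ebrique sur $\Q$, il existe une $H$-module alg\`ebre $A$ et une trace qui identifient $HC^n(\Hom_H(C,A))$ au bidual de $HC^n_H(C,M)$ (th\'eor\`eme~\ref{class}). Ce bidual param\`etre aussi les op\'erations naturelles additives de degr\'e $n$ (th\'eor\`eme~\ref{ops}). La proposition~\ref{fail} fournit des contre-exemples sur tous les autres corps.

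\section*{Introduction}

Hopf-cyclic cohomology was designed as a source of characteristic classes: an invariant trace on a module algebra turns its classes into cyclic cohomology classes of that algebra \cite{cm}. Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{hkrs} defined the theory for a module coalgebra $C$ and a module algebra $A$, with coefficients in a stable anti-Yetter-Drinfeld module $M$. For $C$ acting on $A$ in characteristic zero, they obtained pairings
\[
\#:HC^p_H(C,M)\ot HC^q_H(A,M)\longrightarrow HC^{p+q}(A)
\]
when $pq=0$, and they conjectured a product in all degrees. Khalkhali and Rangipour \cite{kr} constructed it, and factored it through a cup product $\cup$ with values in the cyclic cohomology of the convolution algebra $\Hom_H(C,A)$. Other constructions appear in \cite{gor,ns,ra,ka1}, the last one over any field. Kaygun \cite{ka2} proved that they agree in characteristic zero.

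This leaves two questions. Can a non-zero class pair trivially with every trace? Are there natural pairings other than the known one? The injectivity results that we know of concern particular actions. They hold at the level of cochains in transverse geometry \cite{cm,mr}, and in Hochschild cohomology for certain finite-dimensional Hopf algebras \cite{me}. We answer both questions as follows.
\medskip

\noindent{\bf Main Theorem.} {\it Let $k$ be a field.

{\rm(1)} For all $H$, $M$ and $C$ there are an $H$-module algebra $A$ on which $C$ acts and a trace $t\in HC^0_H(A,M)$ such that $x\mapsto x\# t$ is an injection $HC^n_H(C,M)\to HC^n(A)$ for every $n$.

{\rm(2)} The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The field $k$ is an algebraic extension of $\Q$.
\item[\rm(b)] For all $H$, $M$ and $C$ there are an $H$-module algebra $A$ and a trace $t$ such that $\xi\mapsto\xi\cup t$ is an isomorphism $HC^n_H(C,M)^{**}\to HC^n(\Hom_H(C,A))$ for every $n$.
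\item[\rm(c)] For all $H$, $M$, $C$ and $n,q\ge0$, every family of additive maps $HC^q_H(A,M)\to HC^n(\Hom_H(C,A))$ that is natural in the $H$-module algebra $A$ has the form $y\mapsto\xi\cup y$ for a unique $\xi\in HC^{n-q}_H(C,M)^{**}$.
\end{itemize}}

The bidual cannot be omitted in general, because the cyclic cohomology of an algebra is a dual space. It is invisible in finite dimensions. For $C=H$ the convolution algebra is $A$, so that (b) is a statement about the Connes-Moscovici characteristic map itself. Although (b) fails over $\mathbb C$, it survives for data defined over the algebraic numbers, in the form of Corollary~\ref{complex}.

First we identify traces on a universal module algebra with morphisms of precyclic modules. Then we prove (1) by means of the Kan-Thurston theorem and group algebras, a combination that goes back to Burghelea \cite{bu}. The main step towards (2) is an analogue of the Kan-Thurston theorem for the cyclic homology of algebras (Proposition~\ref{kt}). It rests on Goodwillie's theorem \cite{go} and on infinite-matrix cones of the kind used in $K$-theory \cite{wa}. A realization theorem for the $K$-theory of stable $\infty$-categories was proved in \cite{rsw}, and our strategy was suggested in part by Efimov's corepresentability results for localizing motives \cite{ef}. Neither work is used in the proofs. We finish with counterexamples, which come from the Gauss-Manin connection \cite{ge} and from the lifting of periodic cyclic homology to Witt vectors \cite{amn}.

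Throughout, $H$ is a Hopf algebra over $k$ with bijective antipode, $M$ is a right-left stable anti-Yetter-Drinfeld module with coaction $m\mapsto m^{(-1)}\ot m^{(0)}$, and $C$ is a left $H$-module coalgebra. An action of $C$ on $A$ is a unital homomorphism $A\to\Hom_H(C,A)$. In the Main Theorem, algebras and homomorphisms are unital. Elsewhere they need not be, and $B^+$ denotes the unitization of $B$. We write $\hb$, $\sB$, $\sS$ for the Hochschild boundary, Connes' operator and the periodicity operator, and refer to \cite{lo} for standard facts. We use the Kan-Thurston theorem in the following form \cite{kt,ma}: every connected CW complex receives a homology equivalence from some $K(G,1)$, and if the complex is a finite polyhedron, then $K(G,1)$ can be taken finite.

\section{Traces and precyclic maps}

A {\em precyclic module} has faces $d_i$ and cyclic operators $\tau$, but no degeneracies. An example is $B^\nat_n=B^{\ot(n+1)}$ for an algebra $B$. We write $HH_*$ for the homology of $\hb$ and $HC_*$ for that of the cyclic bicomplex. For cyclic modules, and for increasing unions of unital algebras, a precyclic map is bijective on $HH_*$ if and only if it is bijective on $HC_*$. The generalized trace $\tr:M_r(B)^\nat\to B^\nat$, $r\le\infty$, is precyclic, and it is bijective on $HH_*$ if $B$ is unital.

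Freely adding degeneracies is an exact functor $Z\mapsto\widehat Z$, left adjoint to the forgetful functor, and $Z\to\widehat Z$ is bijective on $HC_*$. Since $(B^+)^\nat=k^\nat\oplus\widehat{B^\nat}$, a precyclic map from $B^\nat$ to a cyclic module has a {\em canonical extension} to $(B^+)^\nat$ that vanishes on $k^\nat$. All $\Ext$ groups are taken among precyclic modules. By adjunction and Connes' theorem \cite[6.2]{lo}, injective cyclic modules remain injective there, and $\Ext^q(Z,k)=HC^q(Z)$.

Recall from \cite{hkrs} that $HC^*_H(C,M)$ is the cyclic cohomology of the cocyclic module $X^n=M\ot_HC^{\ot(n+1)}$. All its cofaces but the last apply the coproduct to one factor, and
\begin{equation}\label{tau}
\tau(m\ot c_0\ot\dots\ot c_n)=m^{(0)}\ot c_1\ot\dots\ot c_n\ot m^{(-1)}c_0 .
\end{equation}
Let $Y_C$ be the cyclic module dual to $X$, so that $HC^p(Y_C)=HC^p_H(C,M)^{**}$. For an $H$-module algebra $A$, the group $HC^q_H(A,M)$ is the cyclic cohomology of $Z(A)_n=M\ot_HA^{\ot(n+1)}$. Here the faces $d_i$ with $i<n$ multiply neighbouring factors, and (\ref{tau}) gives the inverse of the cyclic operator. An element of $HC^0_H(A,M)$ is called a {\em trace}. It is a functional $t$ on $M\ot_HA$ such that
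\begin{equation}\label{trace}
t(m\ot aa')=t\big(m^{(0)}\ot a'\,(m^{(-1)}a)\big).
\end{equation}
By stability of $M$, a trace extends to $A^+$ by $t(m\ot1)=0$.

Put $[X,Z]_n=\Hom_k(X^n,Z_n)$. This is an exact functor of the precyclic module $Z$, and $[X,k]=Y_C$. A homomorphism $B\to\Hom_H(C,A)$ defines a precyclic map $\alpha:B^\nat\to[X,Z(A)]$ by
\[
\alpha(b_0\ot\dots\ot b_n)(m\ot c_0\ot\dots\ot c_n)=m\ot b_0(c_0)\ot\dots\ot b_n(c_n).
\]
Thus $y\in\Ext^q(Z(A),k)$ yields a class $f_y=[X,y]\circ\alpha\in\Ext^q(B^\nat,Y_C)$. For $\xi\in HC^p(Y_C)$ we set
\[
\xi\cup y=\xi\circ f_y\in HC^{p+q}(B).
\]
For $\xi\in HC^p_H(C,M)$ this is Kaygun's description of the cup product \cite{ka1}, up to sign. If $C$ acts on $A$, the choice $B=A$ gives $\#$. For a trace $t$ we obtain the precyclic map
\[
f_t(b_0\ot\dots\ot b_n)(m\ot c_0\ot\dots\ot c_n)=t\big(m\ot b_0(c_0)\cdots b_n(c_n)\big).
\]

The functor $\Hom_H(C,-)$ has a left adjoint, the Sweedler product $C\tri B$ (cf.\ \cite{aj}). It is the quotient of the non-unital tensor algebra of $C\ot B$ by the relations $c\ot bb'=(c^{(1)}\ot b)(c^{(2)}\ot b')$, with $H$ acting through $C$.

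\begin{lemma}\label{dict}
The assignment $t\mapsto f_t$ is a bijection between traces on $C\tri B$ and precyclic maps $B^\nat\to Y_C$.
\end{lemma}
\bpf
A functional on $M\ot_H\bigoplus_{n\ge0}(C\ot B)^{\ot(n+1)}$ is a sequence of linear maps $f:B^\nat_n\to(Y_C)_n$. It respects the relations if and only if $f$ commutes with $d_0,\dots,d_{n-1}$. It satisfies (\ref{trace}) for all generators $a$ if and only if $f$ commutes with $\tau$. If (\ref{trace}) holds for $a_1$ and $a_2$, then it holds for $a_1a_2$, because $A=C\tri B$ is a module algebra and the coaction is coassociative. The last face is $d_0\tau$.
\epf

\section{Injectivity of the characteristic map}

In this section $k$ is arbitrary. We call a cyclic module $U$ an {\em $n$-string} with generator $u\in HC_n(U)$ if $u,\sS u,\dots,\sS^{\lfloor n/2\rfloor}u$ is a basis of $HC_*(U)$. Strings can carry any cyclic class, and they occur in group algebras.

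\begin{lemma}\label{string}
For every cyclic module $W$ and every $w\in HC_n(W)$ there is a cyclic map from an $n$-string to $W$ that sends the generator to $w$.
\end{lemma}
\bpf
If $n\le1$, put $U'=0$ and $u'=0$. Otherwise choose by induction an $(n-2)$-string $U'\to W$ with $u'\mapsto\sS w$. Represent $\sB u'\in HH_{n-1}(U')$ by an element $c$ whose faces all vanish. Since $\sB\sS w=0$, the image of $c$ is $d_0e'$ for some $e'\in W_n$ with $d_ie'=0$ for $i>0$. Form $U$ by freely adjoining to $U'$ an element $e$ of degree $n$ with $d_0e=c$ and $d_ie=0$ for $i>0$, and send $e$ to $e'$.

The quotient $U/U'$ is obtained by adding degeneracies to $k[\Z/(n+1)]$ placed in degree $n$. Hence $HC_*(U/U')$ is spanned by $[e]$. As $HC_j(U')=0$ for $j\ge n-1$, the space $HC_n(U)$ is one-dimensional and the other groups are those of $U'$. The class $\sB u'$ dies in $U$, so $u'=\sS u$ for some $u\neq0$. Thus $U$ is an $n$-string.

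The image of $u$ differs from $w$ by an element of $\ker\sS$, that is, by the class of a Hochschild cycle. Adding to $e'$ an element $c'$ with vanishing faces changes the image of $u$ by a fixed non-zero multiple of $[c']$. So the difference can be removed.
\epf

\begin{lemma}\label{group}
For every $n$ there is a group $G$ such that $(kG)^\nat$ has a direct summand $P$ which is an $n$-string, and in which every $P_j$ is a free $k[\Z/(j+1)]$-module.
\end{lemma}
\bpf
Let $r=\lfloor n/2\rfloor$ and choose a homology equivalence $K(Q,1)\to\mathbb{CP}^r$ with $K(Q,1)$ finite. Then $Q$ is torsion-free. The pull-back of the Hopf bundle is a $K(G,1)$, where $G$ is a central extension of $Q$ by $\langle g\rangle\cong\Z$. By the Gysin sequence, $G$ has the homology of $S^{2r+1}$.

Let $P(G)\subseteq(kG)^\nat$ be the summand spanned by the tensors $g_0\ot\dots\ot g_j$ with $g_0\cdots g_j=g$. By \cite{bu} (see also \cite[7.4]{lo}), $HH_*(P(G))=H_*(G,k)$ and $HC_*(P(G))=H_*(Q,k)$. Connes' exact sequence now shows that $P(G)$ is a $2r$-string. If a non-trivial rotation fixed a basis tensor, then $g=h^s$ with $s>1$. This is impossible: $Q$ is torsion-free, so $h\in\langle g\rangle$.

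This settles even $n$. For odd $n$ take the kernel of the retraction $P(G\times\Z)\to P(G)$. It is isomorphic to $P(G\times\Z)/P(G)$, on whose basis rotations again act freely. By the K\"unneth formula, its homology groups are those of $P(G)$ shifted by one.
\epf

\begin{proposition}\label{surj}
For every cyclic module $Y$ there are an algebra $B$ and a precyclic map $f:B^\nat\to Y$ which is surjective on $HC_*$.
\end{proposition}
\bpf
Let $y\in HC_n(Y)$, and let $P\subseteq(kG)^\nat$ be as in Lemma~\ref{group}, with generator $z$. Apply Lemma~\ref{string} to $(z,y)\in HC_n(P\oplus Y)$. The resulting map $U\to P$ is bijective on $HC_*$, hence on $HH_*$. Add to $U$ the cyclic module freely generated by a suitable acyclic simplicial module, mapped to zero in $Y$, so that $U\to P$ becomes surjective on normalized chains of positive degree. Then $U\to P$ is a trivial Kan fibration.

We construct a precyclic section $s$ by induction on the degree. For each element $\sigma$ of a $k[\Z/(j+1)]$-basis of $P_j$, choose a lift with faces $s(d_i\sigma)$, and extend equivariantly. The relations between $d_i$ and $\tau$ show that the extension commutes with faces. The composite $(kG)^\nat\to P\to U\to Y$ sends $z$ to $y$.

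Let $B$ be the direct sum of these group algebras over all $y$, and let $f$ be the sum of the resulting maps composed with the projections. This sum is finite on each tensor.
\epf

\begin{theorem}\label{inj}
There are a unital $H$-module algebra $A$ on which $C$ acts and a trace $t$ on $A$ such that $x\mapsto x\#t$ is injective in all degrees.
\end{theorem}
\bpf
Take $B$ and $f$ from Proposition~\ref{surj} for $Y=Y_C$. Put $A=(C\tri B)^+\times B^+$, with $H$ acting trivially on the second factor. For $b\in B$ and $\lambda\in k$ set
\[
c\,(a,\,b+\lambda)=\big(c\ot b+\varepsilon(c)\lambda,\ \varepsilon(c)(b+\lambda)\big).
\]
This is an action of $C$. Let $t$ be the trace of Lemma~\ref{dict} on the first factor and zero on the second. The map $f_t:A^\nat\to Y_C$ restricts to $f$ on $(0\times B)^\nat$, so it is surjective on $HC_*$. Its transpose is therefore injective.
\epf

\section{Classifying algebras}

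To make the characteristic map bijective, we have to remove the superfluous homology of $A$ without losing the trace. We begin with a cone construction.

Let $L$ be the algebra of row- and column-finite $\N\times\N$ matrices over $k$, with the trivial $H$-action. It has an endomorphism $\sigma(l)=l\oplus l\oplus\cdots$, and the homomorphisms $\diag(l,\sigma l,0)$ and $\diag(0,\sigma l,0)$ are conjugate in $M_3(L)$. The usual swindle $\mathrm{id}+\sigma_*=\sigma_*$ gives
\begin{equation}\label{swindle}
HH_*(D\ot L)=0\quad(D\text{ unital}),\qquad HH_*(\Hom_H(C,L))=0 .
\end{equation}
For algebras $R\subseteq E$, let $\Gamma=\Gamma(E,R)$ consist of the row- and column-finite matrices over $E^+$ with all but finitely many entries in $R^+$. It is unital, it retracts onto its subalgebra $L$, and it contains $E$ in the upper left corner.

\begin{lemma}\label{cone}
{\rm(i)} A precyclic map from $E^\nat$ to a cyclic module which vanishes on $R^\nat$ extends to $\Gamma^\nat$. If $D$ is unital, then every composite $D\to R\to\Gamma$ is zero on $HH_*$.

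{\rm(ii)} Let $R\subseteq E$ be $H$-module algebras. A trace on $E$ which vanishes on $R$ extends to a trace on $\Gamma$ which vanishes on $L$. If $D$ is unital, then every composite $D\to\Hom_H(C,R)\to\Hom_H(C,\Gamma)$ is zero on $HH_*$.
\end{lemma}
\bpf
First extend $f$, or $t$, canonically to $E^+$. The extension vanishes on $R^+$. Then put
\[
f(a^0\ot\dots\ot a^n)=\sum f(a^0_{i_0i_1}\ot\dots\ot a^n_{i_ni_0}),\qquad t(m\ot a)=\sum t(m\ot a_{ii}).
\]
A non-zero term involves one of the finitely many entries outside $R^+$, and only finitely many non-zero closed chains of entries pass through each of them. So the sums are finite, and the required identities follow term by term, as for finite matrices. The two composites factor through $D\ot L$, and (\ref{swindle}) applies.
\epf

Next we describe universal carriers of Hochschild classes. Let $G$ be a group with the integral homology of $S^{n+1}$, and put
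\[
N=\ker(kG\ot kG\to kG),\qquad D=T_{kG}(N)=kG\oplus N\oplus(N\ot_{kG}N)\oplus\cdots .
\]
The algebra $D$ is graded by $\N\times G$. Hence $D^\nat$ splits according to the total weight $j\in\N$ and the conjugacy class of the total $G$-degree. For a $G$-graded bimodule $V$, let $K(V)$ be the summand of the Hochschild complex $V\ot(kG)^{\ot\bullet}$ that belongs to the trivial class. The summand of $D^\nat$ with weight one and trivial class is freely generated by $K(N)$ under the cyclic operators.

We have $H_*(K(kG))=H_*(G,k)$, whereas $K(kG\ot kG)$ has homology $k$ in degree zero only. The connecting map therefore gives $H_i(K(N))\cong H_{i+1}(G,k)$ for $i\ge0$. So $H_*(K(N))$ is spanned by a single class $\zeta$ of degree $n$, which dies in $K(kG\ot kG)$. Explicitly, $\zeta$ is the image of a generator of $H_{n+1}(G,k)$ under
\begin{equation}\label{zeta}
[g_1|\cdots|g_{n+1}]\longmapsto(g_1\cdots g_{n+1})^{-1}dg_1\ot g_2\ot\dots\ot g_{n+1},
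\end{equation}
where $dg=1\ot g-g\ot1$ is the universal derivation.

\begin{lemma}\label{rep}
Let $k$ be algebraic over $\Q$, let $B$ be unital, and let $z\in HH_n(B)$. There are $G$, $D$, $\zeta$ as above and a homomorphism $\varphi:D\to M_\infty(B)^+$ such that $\varphi_*\zeta$ is the image of $z$ under the corner embedding.
\end{lemma}
\bpf
Since $k$ is a union of finite separable extensions of $\Q$, Hochschild homology over $k$ agrees with Hochschild homology over $\Q$. Let $B[\epsilon]$ be the algebra of dual numbers over $B$. Define $\iota:HH_{n+1}(B[\epsilon])\to HH_n(B)$ by
\[
\iota(a_0\ot\dots\ot a_{n+1})=\Big(a_0\,\frac{da_1}{d\epsilon}\ot a_2\ot\dots\ot a_{n+1}\Big)\Big|_{\epsilon=0}.
\]
Multiplying the first factor of a cycle for $z$ by $\epsilon$ gives a relative class $\epsilon z$. The formula for $\sB$ on normalized chains shows that $\iota\sB(\epsilon z)=z$.

The class $\sB(\epsilon z)$ lifts to relative negative cyclic homology. By Goodwillie's theorem (\cite{go}; see also \cite[Introduction]{cw}), the Chern character
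\[
K_{n+1}(B[\epsilon],(\epsilon))\ot\Q\longrightarrow HC^-_{n+1}(B[\epsilon],(\epsilon)),
\]
which lifts the Dennis trace, is bijective. Hence a non-zero multiple of $\sB(\epsilon z)$ is the Dennis trace of a map from $S^{n+1}$ to the plus construction of $BGL(B[\epsilon])$.

Pull back the acyclic map from $BGL(B[\epsilon])$ to its plus construction, and apply the Kan-Thurston theorem to the resulting homology sphere. We obtain a group $G$ with the homology of $S^{n+1}$ and a homomorphism $\rho_0+\epsilon\rho_1:G\to GL(B[\epsilon])$. For a suitable generator of $H_{n+1}(G,k)$, its image under
\[
[g_1|\cdots|g_{n+1}]\longmapsto\tr\big(\rho_0(g_1\cdots g_{n+1})^{-1}\rho_1(g_1)\ot\rho_0(g_2)\ot\dots\ot\rho_0(g_{n+1})\big)
\]
is $z$, because this map is the Dennis trace followed by $\iota$.

Now $\rho_0$ extends to a homomorphism $kG\to M_\infty(B)^+$, and $\rho_1$ to a derivation $kG\to M_\infty(B)$. They define $\varphi$, with $\varphi(dg)=\rho_1(g)$. By (\ref{zeta}), $\varphi_*\zeta$ is a reduced class with $\tr\varphi_*\zeta=z$. By excision and Morita invariance, $\tr$ identifies the reduced Hochschild homology of $M_\infty(B)^+$ with $HH_*(B)$, and its inverse is induced by the corner embedding.
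\epf

We shall use the following consequence of the Dold-Kan theorem. If we forget the degeneracies of a simplicial module $K$ and add them back freely, the normalized complex of the result is $(K,\hb)$. So face-preserving maps from $K$ to a simplicial module $Y$ correspond naturally to chain maps from $(K,\hb)$ to the normalized complex of $Y$. In particular, they realize every degree-preserving linear map on homology. Those which vanish on homology are null-homotopic, and hence extend to any simplicial module containing $K$.

\begin{lemma}\label{kill}
Let $\Q\subseteq k$. There is a homomorphism $\psi$ from $D$ to a unital algebra $D'$ such that $\psi_*\zeta=0$, and such that every precyclic map $h$ from $D^\nat$ to a cyclic module with $h_*\zeta=0$ has the form $h'\circ\psi$.
\end{lemma}
\bpf
Write $h=h_1+h_2+h_3$. Here $h_1$ is supported in weight one and the trivial class, $h_2$ in the weights $j\neq1$, and $h_3$ in weight one and the non-trivial classes. We find homomorphisms $\psi_i$ that kill $\zeta$ and maps $h_i'$ with $h_i=h'_i\psi_i$. Then $\psi=(\psi_1,\psi_2,\psi_3)$ and $h'=\sum h'_i\pr_i$ do the job.

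Let $\psi_1$ be the natural map $D\to T_{kG}(kG\ot kG)$. It kills $\zeta$. The map $h_1$ amounts to a face-preserving map on $K(N)$ which is zero on homology. This extends to $K(kG\ot kG)$, and the extension defines $h_1'$.

For $a\in D$ of degree $(j,g)$, define
\begin{align*}
\psi_2(a)&=\diag\big(a,\,a,\,(-2)^ja\big)\in M_3(D),\\
\psi_3(a)&=\diag\big(a\ot g,\ (-1)^ja\ot1\big)\in M_2(D\ot kG).
\end{align*}
The composite $\tr\psi_2$ multiplies the weight $j$ part of $D^\nat$ by $2+(-2)^j$, which vanishes exactly when $j=1$. So $\psi_2$ kills $\zeta$. We obtain $h_2'$ by dividing the weight $j$ part of $h_2$ by $2+(-2)^j$ and composing with $\tr$.

The map $a\mapsto a\ot g$ sends $K(N)$ into the diagonal of $K(N)\ot K(kG)$. By the K\"unneth formula, the $n$-th homology of this diagonal is spanned by $\zeta\ot1$. Applying the augmentation of $kG$, we see that the image of $\zeta$ is exactly $\zeta\ot1$. Hence $\tr\psi_{3*}\zeta=\zeta\ot1-\zeta\ot1=0$. Finally, let $\ell$ be the class function on $G$ with $\ell(1)=0$ and $\ell(g)=1$ for $g\ne1$. Take for $h_3'$ the composite of $\tr$ with the precyclic map
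\[
(a_0\ot g_0)\ot\dots\ot(a_r\ot g_r)\longmapsto\ell(g_0\cdots g_r)\,h_3(a_0\ot\dots\ot a_r).
\]
Then $h_3'\psi_3=h_3$.
\epf

Together, these lemmas give an analogue of the Kan-Thurston theorem.

\begin{proposition}\label{kt}
Let $k$ be algebraic over $\Q$, let $Y$ be a cyclic module, and let $f:B^\nat\to Y$ be precyclic. There is an algebra $B'\supseteq B$, an increasing union of unital algebras, such that $f$ extends to a precyclic map $f':B'^\nat\to Y$ which is bijective on $HH_*$ and $HC_*$.
\end{proposition}
\bpf
By canonical extension we may assume that $B$ is unital. Suppose that $z\in HH_n(B)$ and $f_*z=0$. Choose $\varphi$ as in Lemma~\ref{rep}, and let $\tilde f$ be the canonical extension of $f\circ\tr$ to $M_\infty(B)^+$. Since $\tilde f_*\varphi_*\zeta=0$, Lemma~\ref{kill} gives $\tilde f\varphi=h'\psi$. Put
\[
E=M_\infty(B)^+\times D',\qquad R=(\varphi,\psi)(D).
\]
The map $\tilde f\pr_1-h'\pr_2$ extends $f$ and vanishes on $R^\nat$. By Lemma~\ref{cone}(i) it extends to $\Gamma(E,R)$. The image of $z$ in $HH_n(E)=HH_n(M_\infty(B)^+)\oplus HH_n(D')$ is $(\varphi,\psi)_*\zeta$, so $z$ dies in $\Gamma(E,R)$.

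Next let $y\in HH_n(Y)$, and consider $D_0=k[\Z^n][x]$, graded by the degree in $x$. The weight one part of $D_0^\nat$ is freely generated under the cyclic operators by the Hochschild complex of $k[\Z^n]$, whose $n$-th homology is non-zero. Hence some precyclic map $D_0^\nat\to Y$ hits $y$. We add it to $f$ and replace $B$ by $B\times D_0$.

Perform these two steps transfinitely, taking unitized unions at limit ordinals. This embeds $B$ in a unital algebra $B_1$ such that $HH_*(B_1)\to HH_*(Y)$ is onto and the kernel of $HH_*(B)\to HH_*(Y)$ dies in $B_1$. Iterate to obtain $B_1\subseteq B_2\subseteq\cdots$, and let $B'$ be the union.
\epf

\begin{theorem}\label{class}
Let $k$ be algebraic over $\Q$. There are a unital $H$-module algebra $A$ and a trace $t$ on $A$ such that $f_t:\Hom_H(C,A)^\nat\to Y_C$ is bijective on $HH_*$ and $HC_*$. In particular, $\xi\mapsto\xi\cup t$ is an isomorphism $HC^n_H(C,M)^{**}\to HC^n(\Hom_H(C,A))$ for all $n$.
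\end{theorem}
\bpf
We work with triples $(A,t,\pi)$, where $A$ is a unital $H$-module algebra, $t$ is a trace, and $\pi:A\to L$ is a unital $H$-linear homomorphism. The map $\pi$ only serves to keep embeddings unital.

Given such a triple, put $B=\Hom_H(C,A)$, and extend $f_t$ to $f':B'^\nat\to Y_C$ by Proposition~\ref{kt}. Let $s$ be the trace on $(C\tri B')^+$ that corresponds to $f'$ by Lemma~\ref{dict}. Let $E=A\times(C\tri B')^+$, and let $R$ be the image of the natural map $C\tri B\to E$. By Lemma~\ref{dict}, the trace $t\pr_1-s\pr_2$ vanishes on $R$. It therefore extends to $\Gamma=\Gamma(E,R)$.

If $z\in HH_*(B)$ and $(f_t)_*z=0$, then $z$ dies in $B'$. So the two maps $B\to\Hom_H(C,E)$ that come from $A\subseteq E$ and from $C\tri B\to R$ agree on $z$. By Lemma~\ref{cone}(ii), $z$ dies in $\Hom_H(C,\Gamma)$. Moreover, $HH_*(\Hom_H(C,\Gamma))\to HH_*(Y_C)$ is onto, because its restriction to $B'$ is $-f'_*$.

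Let $e\in\Gamma$ be the image of $1_A$. Put $v=\diag(1,e)$ and $A'=vM_2(\Gamma)v$, with the trace $t'$ obtained by summing over the diagonal. The retraction $\Gamma\to L$ kills $e$, so it induces $\pi':A'\to L$. Then
\[
A\longrightarrow A',\qquad a\longmapsto\diag(\pi(a),a)
\]
is a unital embedding of triples. By Morita invariance, $\tr$ identifies the Hochschild homology of $\Hom_H(C,A')$ with that of $\Hom_H(C,\Gamma)$. The first diagonal entry contributes nothing, by (\ref{swindle}). Thus $(f_{t'})_*$ is onto, and $\ker(f_t)_*$ dies in $\Hom_H(C,A')$.

Start from $(L,0,\mathrm{id})$ and iterate this step, taking unions at limit ordinals, up to an infinite regular cardinal greater than $\dim C$. Every map from $C$ to the final union lands in an earlier stage, so $\Hom_H(C,-)$ commutes with this union. Hence the final $f_t$ is bijective on $HH_*$, and therefore on $HC_*$.
\epf

Cyclic homology commutes with extension of scalars. Taking $C=H$ and $k=\overline\Q$, we obtain:

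\begin{corollary}\label{complex}
Let $H$ and $M$ over $\mathbb C$ be defined over $\overline\Q$. There are a unital $H$-module algebra $A$ and a trace whose characteristic map $HC^n_H(H,M)\to HC^n(A)$ is bijective whenever $HC^n_H(H,M)$ is finite-dimensional.
\end{corollary}

\section{Natural operations}

In characteristic zero, Lemma~\ref{dict} extends from traces to cocycles of all degrees.

\begin{lemma}\label{ext}
If $\Q\subseteq k$, then $y\mapsto f_y$ is an isomorphism $HC^q_H(C\tri B,M)\to\Ext^q(B^\nat,Y_C)$ for every algebra $B$ and every $q$.
\end{lemma}
\bpf
The spaces $C^{\ot(n+1)}$ form a simplicial $H$-module, with faces given by the counit and degeneracies by the coproduct. Let $N_j$ be its normalized terms. The relations of $C\tri B$ trade a degeneracy on the $C$-factors for a multiplication of $B$-factors. So the Dold-Kan decomposition gives an isomorphism of $H$-modules
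\[
C\tri B\cong\bigoplus_{j\ge0}N_j\ot B^{\ot(j+1)},
\]
natural in $B$. Consequently each $Z(C\tri B)_n$, as a functor of $B$, is a direct sum of functors $V\ot B^{\ot r}$ with fixed vector spaces $V$. Choose a simplicial resolution $F_\bullet\to B$ by non-unital tensor algebras. By the K\"unneth formula, $F_\bullet^\nat\to B^\nat$ and $Z(C\tri F_\bullet)\to Z(C\tri B)$ are resolutions.

We claim that they are projective. Each $C\tri F_i$ is the non-unital tensor algebra $T$ of an $H$-module $W$. The part of $Z(T)_n$ of word length $r$ is a sum of copies of $M\ot_HW^{\ot r}$, indexed by the compositions of $r$ into $n+1$ parts. Each copy is the isomorphic image of $M\ot_HW^{\ot r}\subseteq Z(T)_{r-1}$ under a unique composite of faces other than the last ones. Thus a precyclic map on the part of word length $r$ is the same as a $\Z/r$-linear map on this one space. Projectivity follows from Maschke's theorem. The same argument applies to $F_i^\nat$.

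The two $\Ext$ groups are therefore computed by the complex of traces on $C\tri F_\bullet$ and by the complex of precyclic maps $F_\bullet^\nat\to Y_C$. Lemma~\ref{dict} identifies these complexes. By the naturality of $\alpha$, the identification induces $y\mapsto f_y$.
\epf

\begin{theorem}\label{ops}
Let $k$ be algebraic over $\Q$. Let $\theta:HC^q_H(A,M)\to HC^n(\Hom_H(C,A))$ be additive maps, natural in the unital $H$-module algebra $A$. Then $\theta=\xi\cup-$ for a unique $\xi\in HC^{n-q}_H(C,M)^{**}$. In particular, $\theta$ is $k$-linear, and it vanishes if $n<q$.
\end{theorem}
\bpf
Let $B$ be any algebra and $\phi\in\Ext^q(B^\nat,Y_C)$. By Lemma~\ref{ext}, $\phi$ determines a class $y_\phi\in HC^q_H((C\tri B)^+,M)$ whose restriction to $k$ is zero. Let $\Theta(\phi)\in HC^n(B)$ be the pull-back of $\theta(y_\phi)$ along $B\to\Hom_H(C,(C\tri B)^+)$. This is natural for all homomorphisms of $B$.

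Now let $y\in HC^q_H(A,M)$ and $B=\Hom_H(C,A)$. The pull-back of $y$ to $(C\tri B)^+$ is the sum of $y_{f_y}$ and a class induced by the augmentation to $k$. The resulting map $B\to\Hom_H(C,k)$ is zero. Hence additivity and naturality give $\theta(y)=\Theta(f_y)$.

Let $Y'$ be the $q$-th cosyzygy in an injective resolution of the cyclic module $Y_C$, and let $\omega\in\Ext^q(Y',Y_C)$ be the canonical class. Every $\phi$ equals $\omega f$ for some precyclic map $f:B^\nat\to Y'$. By Proposition~\ref{kt} there is $f_0:B_0^\nat\to Y'$ which is bijective on $HC_*$. Define $\eta\in HC^n(Y')$ by $\Theta(\omega f_0)=f_0^*\eta$.

Given any $f$, use Proposition~\ref{kt} again to extend $f\pr_1+f_0\pr_2$ from $B\times B_0$ to a map $f'$ which is bijective on $HC_*$. Then $\Theta(\omega f')=f'^*\eta'$ for some $\eta'$. Restriction to $B_0$ shows that $\eta'=\eta$, and restriction to $B$ then shows that
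\[
\Theta(\omega f)=f^*\eta .
\]

An injective cyclic module is injective as a simplicial module. By Dold-Kan it is acyclic, so its cyclic cohomology vanishes. Hence composition with $\omega$ is an isomorphism $HC^{n-q}(Y_C)\to HC^n(Y')$. Writing $\eta=\xi\omega$, we get $\Theta(\phi)=\xi\phi$, and so $\theta(y)=\xi\cup y$. Conversely, if $\theta=\xi\cup-$, then the class $\eta$ defined above is $\xi\omega$. This proves uniqueness.
\epf

\section{Other ground fields}

Theorem~\ref{inj} is part (1) of the Main Theorem, and Theorems~\ref{class} and~\ref{ops} show that (a) implies (b) and (c). The following result gives the converse implications.

\begin{proposition}\label{fail}
Suppose that $k$ is not an algebraic extension of $\Q$. Then {\rm(c)} fails for $H=M=C=k$, and {\rm(b)} fails for some group algebra $H=C=kG$ and some finite-dimensional $M$.
\end{proposition}
\bpf
A right $kG$-module $M$ with the trivial coaction is a stable anti-Yetter-Drinfeld module. For $C=H=kG$, the Hochschild complex of $X$ is $M$ tensored with the cobar complex of the cosemisimple coalgebra $kG$. Its cohomology is $M$ in degree zero. So a pair $(A,t)$ as in (b) satisfies
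\begin{equation}\label{conc}
HH_j(A)=0\quad(j>0),\qquad HH_0(A)\cong M^*\ \text{ as $G$-modules}.
\end{equation}
The field $k$ either has a non-zero derivation or is perfect of characteristic $p>0$.

{\em Case 1: there is a derivation $\partial$ of $k$ with $\partial\lambda\neq0$ for some $\lambda$.} We spell out the lowest component of the Gauss-Manin connection. For a unital algebra $A$, choose a basis containing $1$, and let $\delta:A\to A$ apply $\partial$ to the coordinates. Then $\kappa(a,b)=\delta(ab)-\delta(a)b-a\delta(b)$ is a $k$-bilinear normalized Hochschild cocycle. For an ordinary trace $t$ put
\[
\phi_0(a)=\partial(t(a))-t(\delta a),\qquad\phi_2(a_0,a_1,a_2)=t(a_0\kappa(a_1,a_2)).
\]
We have $\hb\phi_2=0$ and $\sB\phi_2(a_0,a_1)=t(\delta[a_0,a_1])=-\hb\phi_0(a_0,a_1)$. So $(\phi_2,\phi_0)$ defines a class $\nabla t\in HC^2(A)$.

Let $u:A'\to A$ be unital, and let $\delta'$ be any such choice for $A'$. Then $\beta=\delta u-u\delta'$ is $k$-linear. The cocycles for $u^*\nabla t$ and $\nabla u^*t$ differ by the coboundary of the cochain $t(u(a_0)\beta(a_1))$. Thus $\nabla$ is well defined and natural. It is additive, and
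\begin{equation}\label{leibniz}
\nabla(\lambda t)=\lambda\nabla t+(\partial\lambda)\,\sS t .
\end{equation}
Already for $A=k$ it is not linear, so it is not a cup product. Hence (c) fails.

Next let $G=\langle g\rangle\cong\Z$ act on $M=k$ by $\lambda$. If (\ref{conc}) holds, then $g^*t=\lambda t$, and $\sS t$ is a basis of $HC^2(A)$. So $g^*$ acts on $HC^2(A)$ by $\lambda$, and
\[
\nabla(\lambda t)=\nabla g^*t=g^*\nabla t=\lambda\nabla t .
\]
This contradicts (\ref{leibniz}). Hence (b) fails.

{\em Case 2: $k$ is perfect of characteristic $p$.} The map $a\mapsto a^p$ induces an additive endomorphism of $A/[A,A]$. So sending $t$ to the trace $a\mapsto t(a^p)^{1/p}$ is an additive natural operation on $HC^0(A)$. For $A=k[x]$ it sends the coefficient of $x^p$ to the coefficient of $x$. It is therefore not a scalar, and (c) fails.

Suppose that (\ref{conc}) holds. Then $HP_*(A)$ is even, and $HP_0(A)\cong M^*$. Periodic topological cyclic homology is a functor to modules over $TP(k)$, with $\pi_0TP(k)=W(k)$, and there is a natural equivalence $TP(A)/p\simeq HP(A/k)$. (This is due to Bhatt, Morrow and Scholze; see \cite[Theorem~3.4]{amn}.) For $V=\pi_0(TP(A)/p^2)$ we obtain an exact sequence of $W(k)[G]$-modules
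\[
0\longrightarrow M^*\longrightarrow V\longrightarrow M^*\longrightarrow0
\]
in which the composite $V\to M^*\to V$ is multiplication by $p$. Thus $V$ is a free $W(k)/p^2$-module that lifts the representation $M^*$.

It remains to exhibit a representation with no such lift. Let the additive group $G=\F_{p^2}$ act on $\F_{p^2}^2$ by $u_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and let $M^*=k\ot_{\F_p}\F_{p^2}^2$. After enlarging $k$ to contain $\F_{p^2}$, the two-dimensional representation $u$ is a direct summand of $M^*$. The corresponding diagonal block of a lift of $M^*$ is a lift $\tilde u$ of $u$, because the off-diagonal blocks are divisible by $p$.

Put $\nu=\tilde u_1-1$. Then $\nu^2=p(a\nu+b)$ for some scalars $a,b$, and the commutant of $\nu$ is free on $1$ and $\nu$. So $\tilde u_x=1+w$ with $w=p\gamma+\tilde x\nu$, where $\tilde x$ lifts $x$. We compute
\[
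w^2=2p\gamma x\nu+px^2(a\nu+b),\qquad w^3=pbx^3\nu,\qquad w^4=0 .
\]
The coefficient of $\nu$ in $\tilde u_x^p-1=pw+w^p$ is therefore $p(x+cx^p)$, where $c=a$ for $p=2$, $c=b$ for $p=3$, and $c=0$ for $p\ge5$. Since $\tilde u_x^p=1$, the non-zero polynomial $x+cx^p$ over $k$ has $p^2$ roots. This is impossible, so (b) fails.
\epf

We close by noting two limitations. The algebras constructed here are large and not geometric, so our results say nothing about injectivity for the algebra of a given foliation. Also, over fields that are not algebraic over $\Q$, we have not determined which individual triples $(H,M,C)$ admit a classifying algebra.

\end{document}
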